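# The optimal entropy bound for the mean dimension of an open cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an open cover with $m$ members and entropy $h\le1$ has mean dimension $O(m\,h\log(e/h))$. The best previous bound was $O(m^{4/3}h^{1/3})$. The new bound has the optimal order in $h$ for every fixed $m$, and the optimal order in $m$ for every fixed $h$. It also holds for amenable and sofic group actions. The order $h\log(e/h)$ is attained by two-set covers of every hub-and-spoke system of Barak and Lindenstrauss, so no bound linear in the entropy is possible.

## 1. Introduction

Phase spaces are nonempty, compact and metrizable. Covers are finite and open, and logarithms are natural. For a cover $\mathcal U$, let $\mathcal N(\mathcal U)$ be the least size of a subcover, and let $\mathcal D(\mathcal U)+1$ be the least multiplicity of an open refinement. For a dynamical system $(X,T)$ put $\mathcal U_0^{n-1}=\bigvee_{i=0}^{n-1}T^{-i}\mathcal U$ and
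$$h_{\rm top}(\mathcal U)=\lim_n\frac{\log\mathcal N(\mathcal U_0^{n-1})}n,\qquad \operatorname{mdim}(\mathcal U)=\lim_n\frac{\mathcal D(\mathcal U_0^{n-1})}n .$$
Neither $\mathcal D$ nor $\mathcal N$ increases under pullback. We use the following fact [LW, Propositions 2.3 and 2.4].

**(F)** $\mathcal D(\mathcal U)\le k$ if and only if there is a continuous map to a compact polyhedron of dimension at most $k$ all of whose fibres lie in members of $\mathcal U$.

A cover is *standard* if it consists of two non-dense sets. A system has uniformly positive entropy (UPE), or uniformly positive mean dimension (UPMD), if every standard cover has positive entropy, or positive mean dimension, respectively. It has completely positive mean dimension (CPMD) if every nontrivial factor has positive mean dimension.

Given a subshift $X\subset\{1,\dots,a\}^{\mathbb Z}$ and distinct unit vectors $p_1,\dots,p_a\in\mathbb R^2$, the *hub-and-spoke system* is
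$$\operatorname{Spoke}(X)=\{(t_ip_{x_i})_{i\in\mathbb Z}:x\in X,\ t\in[0,1]^{\mathbb Z}\}$$
with the shift $\sigma$.

### Previous results

Barak and Lindenstrauss [BL] studied the relation between $h_{\rm top}(\mathcal U)$ and $\operatorname{mdim}(\mathcal U)$ for a fixed cover. They proved that $\operatorname{Spoke}(X)$ has CPMD if $X$ has a fully supported invariant measure, and UPMD if $X$ has UPE. Following García-Ramos and Gutman [GG], they asked whether UPMD always implies UPE.

Barak [B] answered this question by proving
$$\operatorname{mdim}(\mathcal U)^3\le\frac{2\pi e^3+1}{\log2}\,|\mathcal U|^4\,h_{\rm top}(\mathcal U),\tag{1}$$
also for amenable and sofic actions. It follows that UPE of $X$, UPE of $\operatorname{Spoke}(X)$ and UPMD of $\operatorname{Spoke}(X)$ are equivalent [B]. The optimality of the bound was left open.

In learning theory, Zhang [Z] proved a bound on list replicability which gives $\mathcal D(\mathcal W)=O(\log(2\mathcal N(\mathcal W))\log(2n))$ for a join $\mathcal W$ of $n$ two-set covers. When $\mathcal N(\mathcal W)$ is exponential in $n$, as it is for positive entropy, this is weaker than the trivial bound $\mathcal D(\mathcal W)\le n$.

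### New results

Put $\omega(t)=t\log(e/t)$ for $0<t\le1$, with $\omega(0)=0$ and $\omega(t)=1$ for $t\ge1$. This function is continuous and nondecreasing. We do not optimize constants.

**Theorem A.** *Let $C=4\cdot10^7$.*

1. *If $\mathcal W$ is a join of $n$ covers, each with at most $m$ members, then*
$$\frac{\mathcal D(\mathcal W)}n\le C\,m\;\omega\Big(\frac{\log\mathcal N(\mathcal W)}n\Big).$$
2. *Every cover of a dynamical system satisfies*
$$\operatorname{mdim}(\mathcal U)\le C\,|\mathcal U|\;\omega\big(h_{\rm top}(\mathcal U)\big).$$
*The same holds for actions of countable amenable groups, and for sofic mean dimension and sofic entropy whenever the latter is not $-\infty$.*

Part 2 improves the order of (1) in both variables. Part 1 replaces the factor $\log(2n)$ in Zhang's bound by $\log(en/\log\mathcal N(\mathcal W))$, and it applies to covers of any size.

**Theorem B.** *Let $0<h\le1$.*

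1. *Every hub-and-spoke system, in particular the shift on $[0,1]^{\mathbb Z}$, has a standard cover $\mathcal U$ with $h_{\rm top}(\mathcal U)\le h$ and $\operatorname{mdim}(\mathcal U)\ge\frac1{34}h\log(e/h)$.*
2. *For every $m\ge4$, some system has a cover $\mathcal U$ with $|\mathcal U|\le m$, $h_{\rm top}(\mathcal U)\le h$ and $\operatorname{mdim}(\mathcal U)\ge\frac1{34}mh$.*

Let $F_m(h)$ be the supremum of $\operatorname{mdim}(\mathcal U)$ over all systems and all covers with at most $m$ members and entropy at most $h$. For $m\ge2$ and $0<h\le1$, the two theorems give
$$F_m(h)\asymp h\log(e/h)\quad\text{for fixed }m,\qquad F_m(h)\asymp m\quad\text{for fixed }h.$$
We do not determine the order of $F_m(h)$ when $m\to\infty$ and $h\to0$ simultaneously.

Theorem A comes from an approximation theorem for convex hulls. For $u\in\mathbb R^n$ write $\|u\|_q=(\frac1n\sum_j|u_j|^q)^{1/q}$. The inner product $\langle\cdot,\cdot\rangle$ is the usual unnormalized one. For $y,y'\in[0,1]^n$ put $\rho_q(y,y')=\|\sqrt y-\sqrt{y'}\|_q$, with square roots taken coordinatewise.

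**Theorem C.** *Let $K$ be the convex hull of at most $N$ points of $[0,1]^n$, where $N\ge2$. Let $k\ge2$ be an integer and $q\ge2$ an even integer. There are a compact polyhedron $P$ with $\dim P\le k$ and continuous maps $\kappa:K\to P$ and $\Phi:P\to K$ such that*
$$\rho_q\big(y,\Phi(\kappa(y))\big)\le400\sqrt{\frac{q\log N}k}\qquad(y\in K).$$

We also sharpen the two general theorems of [BL] directly. A pair of distinct points $(z^0,z^1)$ is an *entropy pair*, or a *mean dimension pair*, if every cover $\{U_0,U_1\}$ with $z^e\notin\overline{U_e}$ for $e=0,1$ has positive entropy, or positive mean dimension, respectively.

**Proposition D.** *$\operatorname{Spoke}(X)$ has CPMD if and only if $X$ has a fully supported invariant measure. For every subshift $X$, the mean dimension pairs of $\operatorname{Spoke}(X)$ are exactly its entropy pairs.*

### Method and credit

The encoding of a minimal subcover by a convex hull is taken from [B]. The Morse-theoretic estimate on a smoothed sphere follows ideas of Frick, Hosseini, Myzelev, Narnapatti and Vasileuski [FHMNV] and of Zhang [Z]. Huo, Ouyang, Shi and Tsukamoto [HOST] combined Morse theory with the Freudenthal theorem to obtain $d$-dimensional Euclidean approximations of complexes of dimension at most $2d-1$. We follow that scheme, and we also use their thresholding device.

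Two further ingredients give the sharp bound. First, we work in the metric $\rho_q$. The exponent $q$ produces the single logarithm, and the square roots produce the linear dependence on $m$. Second, we return to $K$ after each halving of the dimension, so that the step can be iterated with geometrically summable errors.

The proofs of Theorems A–C use only (F) and textbook topology.

## 2. Two selection lemmas

For $\mathcal O\subset P\times Y$ write $\mathcal O_x=\{y:(x,y)\in\mathcal O\}$. A *selection* is a continuous map $s:P\to Y$ with $s(x)\in\mathcal O_x$ for all $x$. As usual, $(-1)$-connected means nonempty.

The first lemma is a known Michael-type selection theorem. We include a proof in the style of Uspenskij [U].

**Lemma 1.** *Let $P$ be a compact polyhedron with $\dim P\le a$, and let $Y$ be a topological space. If $\mathcal O\subset P\times Y$ is open and every $\mathcal O_x$ is $(a-1)$-connected, then $\mathcal O$ has a selection.*

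*Proof.* We construct finite families $\mathcal V_0,\dots,\mathcal V_a$ of closed subsets of $P$ such that the interiors of the members of each family cover $P$. Let $L_j$ be the complex with vertex set $\mathcal V_0\sqcup\dots\sqcup\mathcal V_j$ whose simplices are the collections that have a common point and contain at most one member of each family. Let $L_j(x)$ be the subcomplex spanned by the vertices containing $x$. We also construct continuous maps $s_j:L_j\to Y$ with $s_j(L_j(x))\subset\mathcal O_x$ for all $x$. Start with $L_{-1}=\varnothing$.

Suppose $s_{j-1}$ is given, where $j\le a$. Since $\dim L_{j-1}(x)\le a-1$, the restriction of $s_{j-1}$ to $L_{j-1}(x)$ extends to a map $c_x$ from the cone over $L_{j-1}(x)$ into $\mathcal O_x$. (The cone over $\varnothing$ is a point.) The image of $c_x$ is compact. So $x$ has a closed neighbourhood $V_x$ with $V_x\times\operatorname{im}c_x\subset\mathcal O$, and we may assume that $V_x$ misses every previously chosen set not containing $x$.

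Let $\mathcal V_j$ consist of finitely many $V_x$ whose interiors cover $P$. The link of the vertex $V_x$ in $L_j$ lies in $L_{j-1}(x)$. We define $s_j$ on its star by $c_x$, which completes the induction.

Triangulate $P$ so finely that each closed vertex star of the barycentric subdivision lies in some member of each $\mathcal V_j$. Send the barycentre of each $j$-simplex to a member of $\mathcal V_j$ containing its star. This defines a simplicial map $\pi:P\to L_a$ with $\pi(x)\in L_a(x)$. Then $s_a\circ\pi$ is a selection. ∎

The second lemma nearly doubles the permitted dimension of $P$, provided the fibres contain the zeros of a family of outward-pointing vector fields.

**Lemma 2.** *Let $d\ge2$, let $P$ be a compact polyhedron with $\dim P\le2d-1$, and let $\mathcal F\subset P\times\mathbb R^n$ be open with $(d-1)$-connected fibres. Let $B\subset\mathbb R^n$ be a closed Euclidean ball centred at $0$, with boundary $S$. Suppose $\gamma:P\times B\to\mathbb R^n$ is continuous and*

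- *$\langle\gamma(x,v),v\rangle>0$ for $v\in S$;*
- *$\gamma(x,v)=0$ implies $v\in\mathcal F_x$.*

*Then $\mathcal F$ has a selection.*

*Proof.* Fix $x$, write $F=\mathcal F_x$, and put
$$J=(F\times\mathbb R^n)\cup\big(\mathbb R^n\times(\mathbb R^n\setminus\{0\})\big).$$
Let $\mathcal M_x$ be the space of continuous maps $(\alpha_1,\alpha_2):B\to J$ with $\langle\alpha_2(v),v\rangle>0$ on $S$. Define $\iota:F\to\mathcal M_x$ by $\iota(z)(v)=(z,v)$.

*Claim: the map $\iota$ is $(2d-1)$-connected.*

Triangulate $F$, let $CF$ be the cone over $F$, and extend the inclusion of $F$ to a map $c:CF\to\mathbb R^n$. Put $J'=(F\times B)\cup(CF\times S)$. The map $c\times\mathrm{id}:J'\to J$ restricts to homotopy equivalences between the corresponding pieces and between their intersections. The pieces of $J'$ are subcomplexes and those of $J$ are open, so both unions are homotopy pushouts. Hence $J'\to J$ is a weak equivalence.

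Fix $z_0\in F$. The subcomplex $A=(\{z_0\}\times B)\cup(CF\times S)$ is contractible. Hence $J'\to J'/A=F\wedge S^n$ is a weak equivalence as well.

Let $\mathcal M'$ be the space of maps $B\to J'$ whose restriction to $S$ has the form $v\mapsto(\alpha(v),v)$. Composition with the two equivalences gives maps
$$\mathcal M_x\longleftarrow\mathcal M'\longrightarrow\Omega^n(F\wedge S^n).$$
For each of these three spaces, restriction to $S$ is a fibration over a contractible base. The bases are a convex set, $\operatorname{Map}(S,CF)$, and a point. The fibres are spaces of extensions to $B$ of a fixed map on $S$, and a weak equivalence of targets induces a weak equivalence of such spaces. So both arrows are weak equivalences.

The formula for $\iota$ also defines a map $F\to\mathcal M'$. Its composite with the left arrow is $\iota$. Its composite with the right arrow is the suspension map $F\to\Omega^n(F\wedge S^n)$, which is $(2d-1)$-connected by the Freudenthal theorem [H, Corollary 4.24]. This proves the claim.

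By hypothesis, $v\mapsto(v,\gamma(x,v))$ is a point of $\mathcal M_x$. Let $\mathcal L$ be the Banach space of continuous maps $\lambda:[0,1]\times B\to\mathbb R^{2n}$ that vanish for $t=0$ and $t=1$. Let $\mathcal O$ be the set of $(x,z,\lambda)\in P\times\mathbb R^n\times\mathcal L$ such that the map
$$v\mapsto(1-t)\,(v,\gamma(x,v))+t\,(z,v)+\lambda(t,v)$$
belongs to $\mathcal M_x$ for every $t\in[0,1]$. This set is open, because $\mathcal F$ is open and $[0,1]\times B$ is compact.

Taking $t=1$ and $v=0$ shows that $(x,z,\lambda)\in\mathcal O$ forces $z\in\mathcal F_x$. Thus $\mathcal O_x$ is homeomorphic to a homotopy fibre of $\iota$, and so it is $(2d-2)$-connected. By Lemma 1, $\mathcal O$ has a selection. Its $z$-component is a selection of $\mathcal F$. ∎

## 3. A highly connected set of separating functionals

Fix integers $2\le d<n$, an even $q\ge2$, and $N\ge2$. Put
$$\ell=\log N,\qquad\varepsilon=5\sqrt{q\ell/d},\qquad\beta=\frac{4\ell}{\varepsilon n}.$$

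The function $g(t)=t+t^{q-1}$ is a diffeomorphism of $\mathbb R$. Define
$$\Psi(w)=\sum_{j=1}^n\int_0^{w_j}g^{-1}(s)\,ds,\qquad \mathcal S=\{w\in\mathbb R^n:\Psi(w)=n/2\}.$$
The function $\Psi$ is smooth, strictly convex and proper, so $\mathcal S$ is diffeomorphic to $S^{n-1}$. Write $u=u(w)=\nabla\Psi(w)$. Then $w_j=g(u_j)$ and $\nabla^2\Psi=\operatorname{diag}(1/g'(u_j))$.

The equation of $\mathcal S$ reads $\frac12\|u\|_2^2+(1-\frac1q)\|u\|_q^q=\frac12$, and $\langle w,u\rangle=n(\|u\|_2^2+\|u\|_q^q)$. Therefore, on $\mathcal S$,
$$\|u\|_q\le1,\qquad\frac n2\le\langle w,u\rangle\le n,\qquad\sum_jg'(u_j)\le qn,\qquad\sum_j|u_j|\,g'(u_j)\le qn.\tag2$$
The last two bounds use $\frac1n\sum_j|u_j|^r\le1$ for $0\le r\le q$.

**Lemma 3.** *Let $A\subset\mathbb R^n$ be nonempty with $|A|\le N$. Suppose that every random vector $a$ with values in $A$ satisfies*
$$\operatorname{Var}(a_j)\le1+|\mathbb Ea_j|/\varepsilon\qquad(1\le j\le n).\tag3$$
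*Put $f(w)=\log\sum_{a\in A}e^{\beta\langle w,a\rangle}$ and $W(A)=\{w\in\mathcal S:f(w)<2\ell\}$. Then:*

1. *$\varepsilon u(w)\notin\operatorname{conv}A$ for every $w\in W(A)$;*
2. *$W(A)$ is $(n-d-2)$-connected.*

*Proof.* For $w\in W(A)$ and $a\in A$ we have $\langle w,a\rangle<2\ell/\beta=\varepsilon n/2\le\langle w,\varepsilon u\rangle$. This proves part 1.

Let $w$ be a critical point of $f|_{\mathcal S}$ with $f(w)\ge2\ell$. Give $a\in A$ the probability $e^{\beta\langle w,a\rangle-f(w)}$. Let $z$ and $\Gamma$ be the mean and covariance matrix of this distribution. Then $\nabla f=\beta z$ and $\nabla^2f=\beta^2\Gamma$. Criticality means that $\beta z=\mu u$ for some real $\mu$.

The Shannon entropy of the distribution is $f(w)-\beta\langle w,z\rangle$, and it is at most $\ell$. Hence $\mu\langle w,u\rangle\ge\ell$, and (2) gives $\mu\ge\ell/n$.

Put $G=\operatorname{diag}(g'(u_j))$. The Hessian of $f|_{\mathcal S}$ at $w$ is the restriction to $T_w\mathcal S$ of
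$$\beta^2\Gamma-\mu G^{-1}=\mu\,G^{-1/2}(Q-I)G^{-1/2},\qquad Q=\frac{\beta^2}\mu G^{1/2}\Gamma G^{1/2}.$$
The matrix $Q$ is positive semidefinite. By (2), (3) and $z=\mu u/\beta$,
$$\operatorname{tr}Q\le\frac{\beta^2}\mu\sum_jg'(u_j)\Big(1+\frac{\mu|u_j|}{\beta\varepsilon}\Big)\le\frac{\beta^2qn^2}\ell+\frac{\beta qn}\varepsilon=\frac{20q\ell}{\varepsilon^2}<d.$$
So at most $d-1$ eigenvalues of $Q$ are at least $1$. Consequently the Hessian is negative definite on a subspace of $T_w\mathcal S$ of dimension $n-d$.

Let $E\subset W(A)$ be compact, possibly empty. By compactness there is $\delta>0$ such that $f<2\ell-3\delta$ on $E$, and such that this Hessian property holds at all critical points with $f\ge2\ell-3\delta$. Choose a Morse function $\tilde f$ on $\mathcal S$ so $C^2$-close to $f$ that $|\tilde f-f|<\delta$ and all its critical points with $\tilde f\ge2\ell-2\delta$ have index at least $n-d$. For a regular value $c\in(2\ell-2\delta,2\ell-\delta)$,
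$$E\subset\{\tilde f\le c\}\subset W(A).$$
By Morse theory [M], the sphere $\mathcal S$ is obtained from $\{\tilde f\le c\}$, up to homotopy, by attaching cells of dimension at least $n-d\ge1$. Hence $\{\tilde f\le c\}$ is nonempty and $(n-d-2)$-connected. Since $E$ was arbitrary, part 2 follows. ∎

## 4. Proof of Theorem C

Let $K=\operatorname{conv}H$, where $H\subset[0,1]^n$ and $|H|\le N$.

**Proposition 4 (halving the dimension).** *Let $2\le d<n$, let $P$ be a compact polyhedron with $\dim P\le2d-1$, and let $\Phi:P\to K$ be continuous. There are a compact polyhedron $P'$ with $\dim P'\le d$ and continuous maps $\kappa:P\to P'$ and $\Phi':P'\to K$ such that*
$$\rho_q\big(\Phi(x),\Phi'(\kappa(x))\big)\le75\sqrt{q\log N/d}\qquad(x\in P).$$

*Proof.* We use the notation of Section 3. Let $\Sigma$ be the set of $b\in\mathbb R^n$ with at least $d+1$ coordinates in $\varepsilon(\mathbb Z+\frac12)$. It is a locally finite union of affine subspaces of codimension $d+1$.

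For $b\in\mathbb R^n$ and $\|u\|_q\le1$ put $\tau_j=|b_j|+\varepsilon$ and
$$\phi(b,u)_j=b_j|b_j|+\varepsilon\tau_ju_j .$$
As $b\to\infty$ we have $\langle\phi(b,u)-y,b\rangle=\sum_j|b_j|^3+O(\sum_jb_j^2)$, uniformly for $\|u\|_q\le1$ and $y\in K$. Choose $R$ so large that this quantity is always positive on the boundary of the closed Euclidean ball $B$ of radius $R$ about $0$.

*Step 1: push $\Sigma$ away from $K$.* For $b\in\mathbb R^n$ let
$$A_b=\Big\{\Big(\frac{\xi_j-b_j|b_j|}{\tau_j}\Big)_{j\le n}:\xi\in H\Big\}.$$
Let $\xi$ be a random element of $H$ and $a$ the corresponding element of $A_b$. Since $0\le\xi_j\le1$,
$$\tau_j^2\operatorname{Var}(a_j)=\operatorname{Var}(\xi_j)\le\mathbb E\xi_j\le b_j^2+\tau_j|\mathbb Ea_j|.$$
As $\tau_j\ge\max(|b_j|,\varepsilon)$, the set $A_b$ satisfies (3).

The set $\{(b,w):w\in W(A_b)\}$ is open in $\mathbb R^n\times\mathcal S$. The polyhedron $\Sigma\cap[-R,R]^n$ has dimension at most $n-d-1$. By Lemmas 1 and 3, there is a continuous choice of $w(b)\in W(A_b)$ on this polyhedron. By Tietze's theorem and radial retraction, $b\mapsto u(w(b))$ extends to a continuous map $U:\mathbb R^n\to\{u:\|u\|_q\le1\}$. Lemma 3(1) gives
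$$\phi(b,U(b))\notin K\qquad(b\in\Sigma\cap B).\tag4$$

*Step 2: the displacement is small.* We claim that
$$\phi(b,U(b))=y\in K\quad\Longrightarrow\quad\|b-\sqrt y\|_q\le5\varepsilon.\tag5$$
All real $s,t$ satisfy $\big|s|s|-t|t|\big|\ge\frac12|s-t|(|s|+|t|)$. Take $s=\sqrt{y_j}$ and $t=b_j$, so that the left side equals $\varepsilon\tau_j|U_j(b)|$. If $|s-t|>\varepsilon$, then $|s|+|t|\ge\max(|b_j|,\varepsilon)\ge\tau_j/2$, and hence $|s-t|\le4\varepsilon|U_j(b)|$. In all cases $|\sqrt{y_j}-b_j|\le\varepsilon(1+4|U_j(b)|)$, which proves (5).

*Step 3: push $P$ away from $\Sigma$.* For $x\in P$ let
$$\mathcal F_x=\{b:\|b-\sqrt{\Phi(x)}\|_q<6\varepsilon\}\setminus\Sigma .$$
These sets are the fibres of an open subset of $P\times\mathbb R^n$. Each is an open convex set with a locally finite union of affine subspaces of codimension $d+1$ removed. By general position it is $(d-1)$-connected.

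By (4), (5) and the choice of $R$, the map $\gamma(x,b)=\phi(b,U(b))-\Phi(x)$ satisfies the hypotheses of Lemma 2. We obtain a continuous map $x\mapsto b(x)\in\mathcal F_x$.

*Step 4: round to a $d$-skeleton.* The compact set $b(P)$ misses the closed set $\Sigma$. So there is $\theta\in(0,\varepsilon/2)$ such that each $b(x)$ has at most $d$ coordinates within distance $\theta$ of $\varepsilon(\mathbb Z+\frac12)$.

Let $\chi:\mathbb R\to\mathbb R$ be the continuous function that rounds to the nearest point of $\varepsilon\mathbb Z$ outside this $\theta$-neighbourhood and is affine on each component of the neighbourhood. Then $|\chi(t)-t|\le\varepsilon/2$. Put $\kappa(x)=(|\chi(b_j(x))|)_{j\le n}$. This point lies in $[0,\infty)^n$, has at most $d$ coordinates outside $\varepsilon\mathbb Z$, and satisfies
$$\|\kappa(x)-\sqrt{\Phi(x)}\|_q<7\varepsilon .$$
Let $P'$ be the union of the closed faces of dimension at most $d$ of the $\varepsilon$-grid in $[0,\infty)^n$ that meet $\kappa(P)$. It is a compact polyhedron containing $\kappa(P)$.

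*Step 5: return to $K$.* For $c\in P'$, the set $\{y\in K:\|c-\sqrt y\|_q<8\varepsilon\}$ is nonempty by Step 4. It is also convex. Indeed, since $c_j\ge0$, the function $(c_j-\sqrt{y_j})^2=c_j^2-2c_j\sqrt{y_j}+y_j$ is nonnegative and convex in $y_j$, and so is its $(q/2)$-th power.

By Lemma 1 these sets have a selection $\Phi':P'\to K$. Then $\rho_q(\Phi(x),\Phi'(\kappa(x)))<15\varepsilon=75\sqrt{q\log N/d}$. ∎

*Proof of Theorem C.* If $k\ge n$, take $P=K$. Otherwise put $d_j=2^j(k-1)+1$. Then $d_0=k$, $d_{j+1}=2d_j-1$ and $d_j\ge2^{j-1}k$. Let $r$ be least with $d_r\ge n$.

Start with the identity map of the polytope $K$, and apply Proposition 4 successively with $d=d_{r-1},\dots,d_0$. The last polyhedron has dimension at most $k$. By the triangle inequality for $\rho_q$, the total error is at most
$$75\sqrt{\frac{2q\log N}k}\,\sum_{j\ge0}2^{-j/2}<400\sqrt{\frac{q\log N}k}.\qquad∎$$

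## 5. Proof of Theorem A

**Part 1.** Write $\mathcal W=\bigvee_{i=1}^n\mathcal U_i$ and $\mathcal U_i=\{U_i^1,\dots,U_i^m\}$, repeating members if necessary. Put $N=\mathcal N(\mathcal W)$ and $\ell=\log N$. If $N=1$, then $\mathcal D(\mathcal W)=0$. If $\ell\ge n$, the bound follows from subadditivity, which gives $\mathcal D(\mathcal W)\le(m-1)n$. So assume $N\ge2$ and $\ell<n$.

Choose a subcover of size $N$. Encode its member $\bigcap_iU_i^{a_i}$ by the vector in $\{0,1\}^{n\times m}$ whose ones are at the positions $(i,a_i)$. Let $K$ be the convex hull of these $N$ vectors. Averaging them with a partition of unity subordinate to the subcover gives a continuous map $y:X\to K$ such that
$$\sum_ay_{i,a}(x)=1,\qquad y_{i,a}(x)>0\ \Longrightarrow\ x\in U_i^a.\tag6$$

Let $q$ be the least even integer with $q\ge\log(en/\ell)$. Then $2\le q\le3\log(en/\ell)$. Put
$$t=\frac1{3\sqrt m},\qquad k=\lceil(1200e)^2mq\ell\rceil\le1.1\cdot10^7\,mq\ell .$$
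Apply Theorem C in $\mathbb R^{mn}$, and set $z(x)=\Phi(\kappa(y(x)))$ and $\Delta(x)=\sqrt{y(x)}-\sqrt{z(x)}$. Then $\|\Delta(x)\|_q\le t/e$. By Markov's inequality, at most $mne^{-q}\le m\ell$ coordinates of $\Delta(x)$ exceed $t$ in absolute value.

Define $v(x)$ by $v_j=\operatorname{sgn}(\Delta_j)\max(|\Delta_j|-t,0)$. This is a continuous map into the polyhedron $P_0$ of vectors in $[-1,1]^{mn}$ with at most $m\ell$ nonzero coordinates. It satisfies
$$\|\sqrt{y(x)}-\sqrt{z(x)}-v(x)\|_\infty\le t.$$

Consider the map $x\mapsto(\kappa(y(x)),v(x))\in P\times P_0$. If $x$ and $x'$ have the same image, then $\|\sqrt{y(x)}-\sqrt{y(x')}\|_\infty\le2t<1/\sqrt m$. Given $x$, choose for each $i$ an index $a_i$ with $y_{i,a_i}(x)\ge1/m$. Then $y_{i,a_i}(x')>0$ for every $x'$ in the fibre of $x$. By (6), this fibre lies in $\bigcap_iU_i^{a_i}$. Now (F) gives
$$\mathcal D(\mathcal W)\le k+m\ell\le4\cdot10^7\,m\,\ell\log(en/\ell),$$
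which is part 1.

**Part 2.** Apply part 1 to $\mathcal U_0^{n-1}$ and use the continuity of $\omega$. For an amenable group, apply it to the joins over a Følner sequence.

In the sofic case [GG, Section 2], each finite subset $F$ of the group and each $\delta>0$ determine closed model spaces $Z_i\subset X^{n_i}$. Let $\mathcal W_i$ be the restriction to $Z_i$ of the product cover $\mathcal U^{n_i}$. The two invariants of $\mathcal U$ are
$$\inf_{F,\delta}\limsup_i\frac{\mathcal D(\mathcal W_i)}{n_i}\qquad\text{and}\qquad\inf_{F,\delta}\limsup_i\frac{\log\mathcal N(\mathcal W_i)}{n_i},$$
where empty model spaces contribute $-\infty$. For nonempty $Z_i$, the cover $\mathcal W_i$ is a join of $n_i$ covers with at most $|\mathcal U|$ members, so part 1 applies. Since $\omega$ is continuous and nondecreasing, the inequality passes to the upper limits and then to the infima. ∎

## 6. Proof of Theorem B

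Fix $D\ge1$ and let $Y=[-1,1]^D$. Call a cover of $Y$ *separating* if no member contains a pair $y,-y$ with $y\in\partial Y$. Write $\mathcal V^r$ for the product cover of $Y^r$.

**Lemma 5.** *If $\mathcal V$ is separating, then $\mathcal D(\mathcal V^r)\ge(rD-1)/2$.*

*Proof.* Let $k=\mathcal D(\mathcal V^r)$. A $k$-dimensional polyhedron embeds in $\mathbb R^{2k+1}$. So by (F) there is a continuous map $Y^r\to\mathbb R^{2k+1}$ whose fibres lie in members of $\mathcal V^r$. If $2k+1\le rD-1$, the Borsuk–Ulam theorem gives an antipodal pair of points of $\partial(Y^r)$ in one fibre. In some factor these points form an antipodal pair in $\partial Y$, a contradiction. ∎

For $y\in Y$ define the polynomial
$$e_y(t)=1-\|y\|_\infty+\sum_{i=1}^Dy_it^i .$$
It is nonzero and has degree at most $D$. For $1\le j\le2D$ and $s=\pm1$, let $C_{j,s}=\{y:s\,e_y(j)>0\}$. Since $e_y$ has at most $D$ roots, every $y$ lies in $C_{j,s}$ for at least $D$ of the $4D$ indices $(j,s)$. So these sets form a cover $\mathcal C$. It is separating, because $e_{-y}=-e_y$ for $y\in\partial Y$.

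The standard random covering argument gives
$$\mathcal N(\mathcal C^r)\le3Dr\,4^r.\tag7$$
Indeed, the signs of the numbers $e_y(j)$ divide $Y^r$ into at most $3^{2Dr}$ classes. A member of $\mathcal C^r$ with uniformly random indices contains a given class with probability at least $4^{-r}$. Hence $3Dr\,4^r$ independent members fail to cover $Y^r$ with probability at most $3^{2Dr}e^{-3Dr}<1$.

### Proof of part 2

Take $D=\lfloor m/4\rfloor\ge m/7$. On the full shift $Y^{\mathbb Z}$, pull back $\mathcal C$ by the zeroth coordinate. By (7) and Lemma 5, this cover has entropy at most $\log4$ and mean dimension at least $D/2$.

Let $n=\lceil(\log4)/h\rceil\le2.4/h$. Form the tower $Y^{\mathbb Z}\times\{0,\dots,n-1\}$, with $(x,i)\mapsto(x,i+1)$ for $i<n-1$ and $(x,n-1)\mapsto(\sigma x,0)$. Pull the cover back by the first projection. On each level, $rn$ iterates of the new cover amount to $r$ or $r+1$ iterates of the old one. So both invariants are divided by $n$. The entropy is now at most $h$, and the mean dimension is at least $D/(2n)\ge mh/34$. ∎

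### Proof of part 1

We replace $\mathcal C$ by exponentially many two-set covers, one for each sign pattern. This idea is related to the dual VC dimension bound of [CCMY].

Let $n=4^D$, and enumerate $\{\pm1\}^{2D}$ as $\eta^0,\dots,\eta^{n-1}$. Put
$$V_i^\pm=\bigcup_{j=1}^{2D}C_{j,\pm\eta^i_j},\qquad\mathcal V_i=\{V_i^+,V_i^-\},\qquad\mathcal V=\bigvee_{i=0}^{n-1}\mathcal V_i .$$
The cover $\mathcal C$ refines every $\mathcal V_i$. Moreover, $\mathcal V$ is separating. Given $y\in\partial Y$, choose $i$ with $\eta^i_je_y(j)\ge0$ for all $j$. Then $y\notin V_i^-$ and $-y\notin V_i^+$.

*The cover of $[0,1]^{\mathbb Z}$.* Call $t\in\mathbb Z$ a *mark* of $z\in[0,1]^{\mathbb Z}$ if $z_t\le\frac14$ and $z_{t+j}\ge\frac12$ for $0<j<n^2$. Distinct marks are at least $n^2$ apart. Since $nD<n^2$, a mark $t$ determines $n$ points
$$y(z,t,a)=(4z_{t+aD+j}-3)_{j=1}^D\in Y\qquad(0\le a<n).$$
Let $A^\pm$ be the set of $z$ such that, for some $0\le a,i<n$, the integer $t=-(an+i)$ is a mark of $z$ and $y(z,t,a)\notin V_i^\pm$.

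The sets $A^+$ and $A^-$ are closed. They are disjoint, since $(-n^2,0]$ contains at most one mark and each $\mathcal V_i$ covers $Y$. They also have nonempty interior: all $e_y(j)$ are positive for $y$ near $0$, so such $y$ lie outside $V_i^\pm$ when $\eta^i=\mp(1,\dots,1)$. Therefore the complements $U^\pm$ of $A^\pm$ form a standard cover $\mathcal U$.

If $s=t+an+i$ for a mark $t$ of $z$ and $0\le a,i<n$, then
$$\sigma^sz\in U^\pm\iff y(z,t,a)\in V_i^\pm.\tag8$$
For all other $s$, the point $\sigma^sz$ lies in both $U^+$ and $U^-$.

*Entropy.* Only marks in $[-n^2,rn^2)$ affect the times $0\le s<rn^2$. There are at most $(n^2+1)^{r+1}$ possible sets of such marks, and each determines at most $n(r+1)$ points of $Y$. Fix the set of marks, and confine each of these points to a member of $\mathcal C$. Since $\mathcal C$ refines every $\mathcal V_i$, (8) shows that $z$ is then confined to one member of $\mathcal U_0^{rn^2-1}$. By (7),
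$$\mathcal N(\mathcal U_0^{rn^2-1})\le(n^2+1)^{r+1}\cdot3Dn(r+1)\,4^{n(r+1)}.$$
Hence $h_{\rm top}(\mathcal U)\le(\log(n^2+1)+n\log4)/n^2\le3/n$.

*Mean dimension.* Map $Y^{nr}$ continuously into $[0,1]^{\mathbb Z}$ as follows. Put $0$ at the positions $0,n^2,\dots,(r-1)n^2$. After each of them write $n$ of the given points of $Y$, rescaled coordinatewise by $s\mapsto(s+3)/4$. Put $1$ everywhere else. By (8), the pullback of $\mathcal U_0^{rn^2-1}$ is $\mathcal V^{nr}$. Lemma 5 gives $\operatorname{mdim}(\mathcal U)\ge D/(2n)$.

Choose the least $D\ge1$ with $3\cdot4^{-D}\le h$. Then $n<12/h$ and $D\ge\log(e/h)/\log4$. Thus $h_{\rm top}(\mathcal U)\le h$ and $\operatorname{mdim}(\mathcal U)\ge\frac1{34}h\log(e/h)$.

*Other hub-and-spoke systems.* The map $z\mapsto(|z_i|)_i$ is a factor map $\operatorname{Spoke}(X)\to[0,1]^{\mathbb Z}$. For any fixed $x\in X$ it has the continuous right inverse $t\mapsto(t_ip_{x_i})_i$. Pulling back by this factor map therefore preserves $\mathcal D$ and $\mathcal N$ of every cover. So the pullback of $\mathcal U$ is a standard cover with the same entropy and mean dimension. ∎

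## 7. Proof of Proposition D

Put $Z=\operatorname{Spoke}(X)$.

**CPMD.** Sufficiency of a fully supported invariant measure is [BL, Theorem 1.4]. For the converse we extend the example in [BL, Section 2].

Suppose there is no such measure. Then some nonempty cylinder $A=\{x\in X:x_j=u_j\text{ for }0\le j<L\}$ is null for every invariant measure. Otherwise a countable convex combination of invariant measures would have full support. Since $A$ is clopen, taking weak limits of orbit averages shows that
$$\max_{x\in X}\#\{0\le i<n:\sigma^ix\in A\}=o(n).$$

Let $r_a$ be the continuous function on the union of the spokes that equals the radius on the spoke $[0,1]p_a$ and vanishes on the other spokes. Put $f(z)=\prod_{0\le j<L}r_{u_j}(z_j)$. The function $f$ takes the values $0$ and $1$, so the image of $z\mapsto(f(\sigma^iz))_i$ is a nontrivial factor $Q\subset[0,1]^{\mathbb Z}$.

The projection of $Q$ to $n$ consecutive coordinates lies in a finite union of coordinate cubes of dimension $o(n)$. For any cover $\mathcal U$ of $Q$ there is $M$ such that, for all $n$, the fibres of the projection to the coordinates $[-M,n+M]$ lie in members of $\mathcal U_0^{n-1}$. By (F), $Q$ has mean dimension zero. So $Z$ does not have CPMD.

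**Pairs.** Mean dimension pairs are entropy pairs by [B], or by Theorem A. For the converse we localize the proof of [BL, Theorem 1.5].

Let $(z^0,z^1)$ be an entropy pair, and let $\mathcal U=\{U_0,U_1\}$ be a cover with $z^e\notin\overline{U_e}$ for $e=0,1$. Choose $L$ such that every point of $Z$ agreeing with $z^e$ on $[-L,L]$ lies outside $U_e$. Let $O_e$ be the set of $z\in Z$ such that, whenever $|j|\le L$ and $z^e_j\ne0$, the coordinate $z_j$ is nonzero and lies on the same spoke as $z^e_j$. This is an open neighbourhood of $z^e$.

By Kerr and Li [KL, Theorem 3.16], neighbourhoods of an entropy pair have an independence set of positive density. Thus there is $J\subset\mathbb N$ of positive upper density such that $\bigcap_{i\in I}\sigma^{-i}O_{e(i)}\ne\varnothing$ for every finite $I\subset J$ and every $e:I\to\{0,1\}$. After thinning $J$, we may assume that its gaps exceed $2L$ and that it still has positive upper density.

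Let $I=J\cap[0,n)$ and $s\in[-1,1]^I$. Put $e(i)=0$ if $s_i<0$ and $e(i)=1$ otherwise. Define
$$\Theta(s)_{i+j}=|s_i|\,z_j^{e(i)}\qquad(i\in I,\ |j|\le L),$$
and let all other coordinates of $\Theta(s)$ be $0$. The map $\Theta$ is continuous. It takes values in $Z$, since $\Theta(s)$ is obtained from a point of $\bigcap_{i\in I}\sigma^{-i}O_{e(i)}$ by changing radii.

We have $\sigma^i\Theta(s)\notin U_0$ when $s_i=-1$, and $\sigma^i\Theta(s)\notin U_1$ when $s_i=1$. So no member of $\Theta^{-1}\mathcal U_0^{n-1}$ meets two opposite faces of $[-1,1]^I$. Lebesgue's covering lemma [LW, Lemma 3.2] gives $\mathcal D(\mathcal U_0^{n-1})\ge|I|$. Hence $\operatorname{mdim}(\mathcal U)>0$. ∎
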